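# Surjections between surface braid groups are geometric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a surface of finite type, orientable of genus at least 1 or non-orientable of genus at least 2. Let $S'$ be any surface of finite type with $\chi(S')<0$. We prove that for $n\ge2$ every surjection $B_n(S)\to B_m(S')$ has $m=n$ and is induced by filling in punctures and applying a homeomorphism. This settles all cases left open in the main theorem of Bellingeri, Gonçalves and Guaschi, and proves a conjecture of Lei Chen in full. For $n\ge5$ we obtain the same classification with no hypothesis on $S$.

## 1. Introduction

A *surface* is a closed connected surface, orientable or not, with a finite and possibly empty set of punctures removed. A compact surface has the same braid groups as its interior, so surfaces with boundary are covered. We write $B_n(S)$ and $P_n(S)$ for the braid group and the pure braid group.

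### Previous results

For orientable $S$ of genus at least 2, Chen [Ch] classified the surjections $P_n(S)\to P_m(S)$. She conjectured that there is no surjection $B_n(S)\to B_m(S)$ when $n\ne m$ [Ch, Conjecture 1.3].

Bellingeri, Gonçalves and Guaschi [BGG, Theorem 1.1] settled the case of the sphere and proved the following for $n\neq m$.

* If $S$ is closed and orientable of genus at least 1, a surjection $B_n(S)\to B_m(S)$ exists exactly when $S$ is the torus and $m=1$.
* If $S$ is orientable of genus at least 1 with boundary, or closed and non-orientable of genus at least 2, there is no surjection, **except possibly when $3\le n<m$ or $(n,m)=(4,3)$**.

They describe the remaining cases as "likely to be difficult". They also pose the problem of surjections between braid groups of different surfaces. I know of no later solution to either problem.

Related work treats automorphisms [IIM, An, Ch], small finite quotients [Ta], and homomorphisms between braid groups of the disc [CKM, DHMS].

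### New results

We allow the two surfaces to differ, and we determine the surjections themselves.

**Theorem A.** *Let $S,S'$ be surfaces with $\chi(S')<0$, let $m\ge1$, and let $\varphi\colon B_n(S)\to B_m(S')$ be a surjective homomorphism. Assume that either*

1. *$n\ge2$, and $S$ is orientable of genus at least 1 or non-orientable of genus at least 2; or*
2. *$n\ge5$.*

*Then $m=n$. Moreover, there are a surface $\widehat S$, obtained from $S$ by filling in a possibly empty set of punctures, and a homeomorphism $h\colon\widehat S\to S'$ matching the base configurations, such that $\varphi$ is the composite*
$$B_n(S)\longrightarrow B_n(\widehat S)\xrightarrow{\ h_*\ }B_n(S').$$

Every such composite is onto. So, under these hypotheses, a surjection exists exactly when $m=n$, the surfaces have the same genus and orientability, and $S'$ has no more punctures than $S$.

**Corollary B.** *Let $S$ be a compact connected surface with any number of boundary components, orientable of genus at least 1 or non-orientable of genus at least 2. Let $n\ne m$ be positive integers. There is a surjection $B_n(S)\to B_m(S)$ if and only if $S$ is the closed torus and $m=1$.*

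Corollary B removes every restriction on $(n,m)$ from [BGG, Theorem 1.1(b)] and proves Chen's conjecture.

Case 1 of Theorem A uses only classical surface topology. Case 2 also uses the main theorem of the preprint [DHMS]; Corollary B does not depend on it. Theorem A makes no claim when $S$ is a punctured sphere or punctured projective plane and $n\le4$.

The main new argument is in Section 3. Pushing two points along parallel nonseparating curves gives two braids that commute and are conjugate. The reduction curves of their images must then bound an annulus containing exactly one marked point. That point lets us match the strands of the source with those of the target.

## 2. Preliminaries

### 2.1 Braids

Let $X=\{x_1,\dots,x_n\}\subset S$ be the base configuration. Braids are composed from right to left. A braid extends to an ambient isotopy starting at the identity, and we call the final homeomorphism a *representative*. Conjugating by a braid amounts to applying its representative to the strands.

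Suppose $S\ne S^2,\mathbb RP^2$. Let $p_i\colon P_n(S)\to\pi_1(S,x_i)$ record the $i$-th strand. Let
$$U_i=\pi_1\big(S\setminus(X\setminus\{x_i\}),\,x_i\big)\le P_n(S)$$
be the group of braids that move only $x_i$. We use the following standard facts; see [FM, GJ] for background.

* **(B1)** $B_n(S)$ is torsion-free. If $\chi(S)<0$, it is the kernel of $\mathrm{Mod}(S,X)\to\mathrm{Mod}(S)$.
* **(B2)** $U_i$ is the kernel of forgetting the $i$-th strand. The $U_i$ generate $P_n(S)$, and the $U_j$ with $j\neq i$ generate $\ker p_i$. For $i\ne j$, the group $U_i\cap U_j$ is the normal closure in $U_i$ of a simple loop around $x_j$. This loop is the square of a half twist.
* **(B3)** The sum of the strands defines a surjection $B_n(S)\to H_1(S;\mathbb Z)$, the *homology class* of a braid. For $n\ge2$ its kernel is normally generated by a half twist.
* **(B4)** If $\chi(S)<0$, every nontrivial finitely generated normal subgroup of $\pi_1S$ has finite index. Centralisers of nontrivial elements of $\pi_1 S$ are cyclic and malnormal.

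From now on $\chi(S')<0$, the base configuration in $S'$ is $Y$, and $\Gamma=B_m(S')$. Primes denote objects attached to $S'$. The braid groups of $S^2$ and $\mathbb RP^2$ have finite abelianisation, so they never surject onto $\Gamma$.

### 2.2 Reduction systems

A *curve* is an isotopy class of simple closed curves in $S'\setminus Y$ that do not bound a disc, a once-punctured disc or a Möbius band in $S'\setminus Y$. One-sided curves are allowed. A *multicurve* is a set of pairwise disjoint curves. A curve is *small* if it bounds a disc in $S'$, and *large* otherwise.

Each mapping class $f$ has a canonical reduction system $R(f)$ with the properties below [BLM, FM]. For non-orientable surfaces they follow by passing to the orientation cover; see [Wu, Pa, Ku].

* **(R1)** $R(gfg^{-1})=gR(f)$, and $R(f^k)=R(f)$ for $k\ne0$.
* **(R2)** $R(f)$ is the smallest $f$-invariant multicurve such that a power of $f$ is trivial or pseudo-Anosov on each complementary piece. No $f$-periodic curve crosses $R(f)$.
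* **(R3)** A pseudo-Anosov class has no periodic curve. The stabiliser of its pair of projective foliations is virtually cyclic. Commuting pseudo-Anosov classes have the same pair.
* **(R4)** If $f$ and $g$ commute, then $R(f)\cup R(g)$ is a multicurve containing $R(fg)$.

For the containment in (R4), note that suitable powers of $f$ and $g$ are trivial or pseudo-Anosov on each piece of $R(f)\cup R(g)$, and apply (R3) and (R2).

### 2.3 Large curves

Let $\gamma$ be a two-sided curve with a chosen positive side. For $f\in\Gamma$, define $d(f)\in\mathbb ZY$ as follows: the coefficient of $y$ is the algebraic crossing number with $\gamma$ of the strand of $f$ ending at $y$. Then
$$d(fg)=d(f)+f\,d(g).\tag{1}$$
The sum of the coefficients is a homomorphism $\xi\colon\Gamma\to\mathbb Z$. It is zero if $\gamma$ separates, and onto otherwise.

**Lemma 2.1.** *Let $\gamma$ be a large curve and $f\in\Gamma$.*

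*(a) If $f\gamma=\gamma$, each strand of $f$ is homotopic in $S'$, relative to its endpoints, to a path missing $\gamma$.*

*(b) Suppose $f\gamma$ is disjoint from $\gamma$ and different from it. Then $\gamma$ is two-sided and nonseparating, and its $f$-orbit is infinite. For a suitable choice of positive side, $d(f)=\sum_{y\in J}y$ with $\emptyset\ne J\subset Y$.*

*(c) A braid that preserves a multicurve fixes each large curve in it.*

*Proof.* Lift an isotopy realising $f$ to the universal cover, starting at the identity. The final map $\tilde f$ preserves orientation and commutes with the deck group. The lifted strands run from $\tilde y$ to $\tilde f(\tilde y)$.

Each lift of $\gamma$ is a line with infinite cyclic stabiliser. The stabiliser determines the lift, unless $\gamma$ bounds a Möbius band in $S'$. In that case two parallel lifts share each stabiliser; see [Ep].

(a) Choose a representative preserving $\gamma$. Then $\tilde f$ permutes the lifts with a given stabiliser. It preserves their direction and the orientation of the plane, hence their left-to-right order. So it preserves every lift and each of its sides. Both ends of each lifted strand therefore lie in the same complementary region, which proves (a).

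(b) The two curves are disjoint and homotopic in $S'$. Hence they are two-sided and cobound an annulus $A\subset S'$ [Ep]. The set $J=A\cap Y$ is nonempty because $f\gamma\neq\gamma$. The curve $\gamma$ cannot bound a Möbius band $M$: the bands $M$ and $fM$ would differ by $A$ and yet contain equally many marked points.

Let the positive side of $\gamma$ face $A$. Take a lift $\tilde\gamma$ and the adjacent strip $\tilde A$. The other boundary line of $\tilde A$ is $\tilde f\tilde\gamma$, since both are lifts of $f\gamma$ with the same stabiliser. So $\tilde f$ maps the negative side of $\tilde\gamma$ onto the union of that side and $\tilde A$. Thus a lifted strand has crossing number $1$ with $\tilde\gamma$ if it ends in $\tilde A$, and $0$ otherwise. This gives the formula for $d(f)$.

In particular $\xi(f^k)=k|J|\ne0$ for $k\neq0$. Hence $\gamma$ is nonseparating, and $f^k\gamma\ne\gamma$ by (a).

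(c) Multicurves are finite, so this follows from (b). ∎

**Lemma 2.2.** *Every curve has an infinite orbit under each group $U'_i$. The centraliser of $U_i'$ in $\Gamma$ is trivial.*

*Proof.* Regard $y_i$ as the only marked point of $F=S'\setminus(Y\setminus\{y_i\})$. Every curve $\gamma$ is large in $F$. By Lemma 2.1(a), its stabiliser in $U_i'=\pi_1F$ lies in $\pi_1V$, where $V$ is the component of $F\setminus\gamma$ containing $y_i$. This subgroup has infinite index unless $F\setminus V$ is a once-punctured disc, which the definition of a curve excludes.

A nontrivial braid $f$ centralising $U'_i$ would therefore have $R(f)=\emptyset$. It has infinite order, so it would be pseudo-Anosov. This contradicts (R3), because $U'_i$ is not virtually cyclic. ∎

### 2.4 Small curves

Suppose $f\in\Gamma$ preserves a family of disjoint discs. Collapsing each disc to a marked point gives a braid $\bar f$ on $S'$. It is trivial exactly when $f$ is supported in the discs.

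If all curves of $R(f)$ are small, apply this to the discs bounded by the outermost ones. By (R2) and torsion-freeness, $\bar f$ is trivial or pseudo-Anosov. Call $f$ *local* in the first case and *global* in the second. Thus every braid is local, is global, or has a large curve in its reduction system. Local braids have zero homology class.

For global $f$, let $\Lambda(f)$ be the set of outermost curves of $R(f)$ if $R(f)\neq\emptyset$. Otherwise let $\Lambda(f)$ be the pair of projective foliations of $f$.

**Lemma 2.3.** *Let $f$ be global. Then $\Lambda(f)$ is not $\Gamma$-invariant. If $g\in\Gamma$ commutes with $f$, then either $g$ is local, or $g$ is global and $\Lambda(g)=\Lambda(f)$.*

*Proof.* The first claim follows from Lemma 2.2 and (R3).

Each curve of $R(g)$ is $f$-periodic. By (R2) and (R3), it lies in, or bounds, one of the outermost discs of $f$. So $g$ is local or global. If $g$ is global, the same argument with the roles reversed shows that the outermost curves agree. If there are none, apply (R3). ∎

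## 3. Matching the strands in case 1

Put $G=B_n(S)$. Say that a surjection $\varphi\colon G\to\Gamma$ *respects strands* if $m=n$ and $Y$ can be numbered $y_1,\dots,y_n$ so that:

* **(S1)** $g$ and $\varphi(g)$ induce the same permutation of the indices, for all $g\in G$;
* **(S2)** $p'_j\varphi(U_i)=1$ whenever $i\ne j$.

Condition (S1) implies $\varphi(P_n(S))=P_n(S')$.

**Proposition 3.1.** *In case 1 of Theorem A, $\varphi$ respects strands.*

We let $G$ act on curves and on $Y$ through $\varphi$. It acts on $Y$ as the full symmetric group. We write $R(g)$, $d(g)$ and $\xi(g)$ for the values at $\varphi(g)$.

### Step 1. Elements and subgroups of $G$

The genus hypothesis says that $S$ contains a two-sided nonseparating simple closed curve $a$. Take an annulus $A=S^1\times[0,2]$ with core isotopic to $a$, meeting $X$ exactly in $x_1=(*,\frac12)$ and $x_2=(*,\frac32)$. Put
$$c_i=S^1\times\{i\}\quad(i=0,1,2),\qquad A_i=S^1\times[i-1,i]\quad(i=1,2).$$
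We define the following braids and subgroups.

* $t_i$ pushes $x_i$ once around the core of $A_i$. The direction is the same for $i=1,2$.
* $\sigma$ is the half twist about the vertical segment from $x_1$ to $x_2$, with sign chosen so that $t_2=\sigma t_1\sigma$.
* $\alpha$ moves $x_1$ straight up to $x_2$. It moves $x_2$ up out of $A$, along an arc in the connected surface $S\setminus A$, back in through $c_0$, and up to $x_1$.
* $H_i$ consists of the braids that keep $x_i$ at rest and move the other points in $S\setminus A_i$.
* $G_i$ consists of the braids that can be performed in $S\setminus c_i$.

The braid $t_1$ commutes with $t_2$ and with $H_1$. The braid $z=t_1t_2$ commutes with $\sigma$.

We can perform $\alpha$ while sliding all of $A_1$ up onto $A_2$. So $\alpha$ has a representative that translates $A_1$ to $A_2$. Hence
$$\alpha t_1\alpha^{-1}=t_2,\qquad \alpha H_1\alpha^{-1}=H_2,\qquad \alpha G_i\alpha^{-1}=G_{i+1}\quad(i=0,1).\tag{2}$$
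By definition,
$$H_1\subset G_0\cap G_1,\qquad H_2\subset G_1\cap G_2,\qquad \sigma\in G_0\cap G_2.\tag{3}$$

Let $Q_i$ be the group of braids that can be performed with $x_i$ at rest, and put $b=\sigma\alpha$. We claim that
$$Q_1=\langle H_1,b\rangle,\qquad G=\langle H_1,\sigma,\alpha\rangle,\qquad G_0=\langle H_1,\sigma\rangle,\qquad G_2=\langle H_2,\sigma\rangle.\tag{4}$$

The braid $b$ pushes $x_2$ along a loop that crosses the core of $A_1$ once. In $S\setminus(X\setminus\{x_2\})$, that core becomes a properly embedded line with connected complement. By van Kampen's theorem, $U_2$ is generated by $U_2\cap H_1$ and $b$. The group $H_1$ realises all permutations of $x_2,\dots,x_n$. So the first two equalities follow from (B2).

Likewise, the pushes of $x_2$ within $S\setminus c_0$ are generated by $U_2\cap H_1$ and $\sigma^2$. Applying (B2) to $S\setminus c_0$ gives the third equality. The fourth is symmetric.

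### Step 2. Choosing $a$

*We may choose $a$ so that $\varphi(t_1)$ has nonzero class in $H_1(S';\mathbb Q)$.*

Since $\sigma t_1\sigma$ is conjugate to $t_1$, every homomorphism from $G$ to a rational vector space kills $\sigma$. By (B3), $\varphi$ induces a surjection $H_1(S;\mathbb Q)\to H_1(S';\mathbb Q)$. The target has dimension at least 2. So it suffices to show that the two-sided nonseparating simple closed curves span a subspace of codimension at most 1.

Fix one such curve $a_0$. The image of $H_1(S\setminus a_0;\mathbb Q)$ has codimension 1. It is spanned by two-sided simple closed curves $c$ disjoint from $a_0$, because a one-sided curve can be replaced by the boundary of its neighbourhood. If $c$ separates $S$, a band sum of $c$ and $a_0$ is two-sided and nonseparating, with class $[a_0]\pm[c]$. Thus every such $[c]$ lies in the span, as required.

With this choice, none of $\varphi(t_1)$, $\varphi(t_2)$, $\varphi(z)$ is local.

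We can also exclude $m=1$. In that case the centraliser $C$ of $\varphi(t_1)$ is cyclic and malnormal by (B4). It contains $\varphi(H_1)$, $\varphi(t_2)$ and $\varphi(z)\ne1$. Malnormality then puts $\varphi(\alpha)$ and $\varphi(\sigma)$ in $C$. By (4), $\Gamma$ would be cyclic. Hence $m\ge2$.

### Step 3. A curve fixed by $G_0$ and displaced by $\alpha$

Suppose $\varphi(z)$ is global. By Lemma 2.3, $\varphi(t_1)$ and $\varphi(t_2)$ are global, and all three have the same invariant $\Lambda$. It is preserved by $H_1$, which centralises $t_1$. It is preserved by $\sigma$, which centralises $z$, and by $\alpha$, which conjugates $t_1$ to $t_2$. By (4) it is $\Gamma$-invariant, a contradiction.

So $R(z)$ contains a large curve $\gamma_*$. By (R4), it belongs to the multicurve
$$R(t_1)\cup R(t_2)=R(t_1)\cup\alpha R(t_1).$$
If $\alpha$ fixed $\gamma_*$, then $\gamma_*$ would lie in $R(t_1)\cap R(z)$. By Lemma 2.1(c) it would also be fixed by $H_1$ and $\sigma$, hence by $G$. This contradicts Lemma 2.2.

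Thus some large curve of $R(t_1)$ is moved by $\alpha$ to a different, disjoint curve. Its $\alpha$-orbit is infinite by Lemma 2.1(b). Since $R(t_1)$ is finite, this orbit contains a curve $\gamma\in R(t_1)$ with $\alpha^{-1}\gamma\notin R(t_1)$. Equivalently,
$$\gamma\in R(t_1)\setminus R(t_2).$$
As $t_1=zt_2^{-1}$, property (R4) gives $\gamma\in R(z)$. By Lemma 2.1(c), both $H_1$ and $\sigma$ fix $\gamma$. So $G_0$ fixes $\gamma$.

Let $d$ and $\xi$ be defined by $\gamma$. By Lemma 2.1, $\gamma$ is nonseparating, $d$ vanishes on $G_0$, and $d(\alpha)=\sum_{y\in J}y$ for some nonempty $J$. By (4), $\xi(G)=|J|\mathbb Z$. Since $\varphi$ is onto, $\xi(G)=\mathbb Z$. Hence $J$ consists of a single point $y$:
$$d|_{G_0}=0,\qquad d(\alpha)=y.\tag{5}$$

### Step 4. The group $Q_1$ fixes $y$

For $k=1,2$ and $g\in G_k$, we have $g\alpha^k\in\alpha^kG_0$ by (2). So (1) and (5) give
$$d(g)=d(\alpha^k)-g\,d(\alpha^k)\qquad(g\in G_k).\tag{6}$$
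Here $d(\alpha^2)=y+\alpha y$. Combining (3), (5) and (6), we find that $H_1$ fixes $y$ and that $\sigma$ fixes the vector $y+\alpha y$.

Suppose that $\sigma y=y$. Then $\sigma$ also fixes $\alpha y$. By (2) and (4), $G_0$ fixes $y$ and $G_2$ fixes $\alpha y$. Therefore $G_1$ fixes $y$, and $d|_{G_1}=0$ by (6). Put $N=\langle G_0,G_1\rangle$. By (2)–(4),
$$N=\langle\sigma,G_1\rangle=\langle G_1,G_2\rangle=\alpha N\alpha^{-1}.$$
So $N$ is normal and $G/N$ is cyclic. Being normal and fixing $y$, the group $N$ fixes every point of $Y$. Also $\xi(N)=0$.

The homomorphism $G\to\mathbb Z\times\mathrm{Sym}(Y)$, given by $\xi$ and the action on $Y$, therefore has cyclic image. But it is onto, because $\xi$ is already onto on the pure braids of $\Gamma$. Since $m\ge2$, this is a contradiction.

Hence $\sigma$ exchanges the distinct points $y$ and $\alpha y$. It follows that
$$by=y,\qquad d(b)=\sigma y\ne y.\tag{7}$$
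By (4), $Q_1$ fixes $y$.

### Step 5. Conclusion

Let $Y_i\subset Y$ be the fixed set of $Q_i$. Then $y\in Y_1$, and $gY_i=Y_{g(i)}$ for $g\in G$.

If the $Y_i$ are pairwise disjoint, they form a system of $n\geq2$ blocks for $\mathrm{Sym}(Y)$. They are then singletons that cover $Y$.

Otherwise some point of $Y$ is fixed by two of the $Q_i$, hence by all the $U_j$, hence by $P_n(S)$. By normality, $P_n(S)$ acts trivially on $Y$. Then $y$ is fixed by $Q_1P_n(S)$, which is the stabiliser of $x_1$. This gives an equivariant surjection $X\to Y$. It is a bijection because the action on $X$ is primitive and $m\ge2$.

In both cases (S1) holds, with $y_1=y$.

On $Q_1$, the coefficient of $y_1$ in $d$ is a homomorphism. It vanishes by (4), (5) and (7). So every loop in $p_1'\varphi(U_2)$ has crossing number zero with the nonseparating curve $\gamma$. Thus $p'_1\varphi(U_2)$ is a finitely generated normal subgroup of infinite index in $\pi_1S'$. It is trivial by (B4). Conjugating gives (S2) for all $i\ne j$. This proves Proposition 3.1. ∎

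## 4. From strands to a homeomorphism

**Proposition 4.1.** *Let $S$ be any surface and $n\ge2$. A surjection $\varphi\colon B_n(S)\to\Gamma$ that respects strands has the form stated in Theorem A.*

The use of finitely generated normal subgroups and peripheral classes in Steps 1 and 2 adapts ideas from [Ch].

*Proof.* For a puncture $e$ of $S$, let $\ell_e\in U_1$ be a simple loop around $e$. The kernel of $B_n(S)\to B_n(S\cup\{e\})$ is normally generated by $\ell_e$. Indeed, the configurations containing $e$ form a connected submanifold of codimension 2 with meridian $\ell_e$.

Fill in all punctures with $\varphi(\ell_e)=1$. The induced surjection still respects strands. So we may assume that $\varphi(\ell_e)\ne1$ for every puncture $e$, and we must show that $\varphi$ is induced by a homeomorphism.

**Step 1: $\varphi(U_i)\subset U_i'$.** By conjugation it suffices to treat $i=1$. Let $q_k$ be the map on $P_n(S')$ that retains only strands $2,\dots,k$. By (S2), $q_2\varphi(U_1)=1$.

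Suppose $q_{k-1}\varphi(U_1)=1$. Then $q_k\varphi(U_1)$ is a finitely generated normal subgroup of $\pi_1(S'\setminus\{y_2,\dots,y_{k-1}\},y_k)$. It dies in $\pi_1S'$ by (S2), so it has infinite index and is trivial by (B4). The case $k=n$ is the claim.

Put $F=S\setminus\{x_2,\dots,x_n\}$ and $F'=S'\setminus\{y_2,\dots,y_n\}$. Then $\varphi$ restricts to a homomorphism of free groups
$$\psi\colon U_1=\pi_1(F,x_1)\longrightarrow U_1'=\pi_1(F',y_1).$$
Extend the notation $\ell_e$ to all punctures $e$ of $F$. The loop $\ell_{x_i}$ is the square of a half twist, so $\psi(\ell_{x_i})\ne1$ by (S1) and (B1).

**Step 2: $\psi(\ell_e)$ is the $k_e$-th power of a simple loop around a puncture $\epsilon(e)$ of $F'$, with $k_e\neq0$.**

Pure braids preserve the $U_1$-conjugacy class of $\ell_e$ up to inversion. So $P_n(S)=U_1C$, where $C$ is the normaliser of $\langle\ell_e\rangle$ in $P_n(S)$.

Put $u=\psi(\ell_e)\ne1$. The group $\varphi(C)$ normalises $\langle u\rangle$ and maps onto $P_n(S')/U_1'=P_{n-1}(S')$. It is therefore not virtually cyclic, so $u$ is not pseudo-Anosov. Choose $\gamma\in R(u)$.

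After forgetting $y_1$, the isotopy class of $\gamma$ has a finite $P_{n-1}(S')$-orbit. By Lemma 2.2, it is no longer a curve. Nor does it bound a Möbius band in $F'$, since the core would be a curve with finite orbit. So $\gamma$ bounds a once-punctured disc $V\subset F'$ containing $y_1$.

Lemma 2.1(c) and (a), applied to $(F',y_1)$, give $u\in\pi_1(V,y_1)$. This proves the claim. It also shows that $u$ is a nonzero power of the Dehn twist about $\gamma$, so $R(u)=\{\gamma\}$. Write $\gamma_e$ for this curve.

**Step 3: $\epsilon(x_i)=y_i$, and $k_{x_i}$ is odd.**

By Step 1, $\psi(\ell_{x_i})$ lies in $U_i'$, so it dies when $y_i$ is filled in. A nonzero power of a loop around any other puncture survives. Hence $\epsilon(x_i)=y_i$.

Write $\ell_{x_i}=\tau^2$ with $\tau$ a half twist. Then $\varphi(\tau)$ preserves $\gamma_{x_i}$, which bounds a disc containing just $y_1$ and $y_i$. Collapsing this disc gives a braid whose square is trivial, and which is therefore trivial. So $\varphi(\tau)$ is a power of the half twist in this disc. The exponent is odd by (S1).

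**Step 4: $\epsilon$ is injective.**

Let $e$ be a puncture of $S$. The braid $\ell_e$ is supported in a once-punctured disc $V_e$ meeting $X$ only in $x_1$.

Suppose $\epsilon(e)=y_i$. Every class in $\pi_1(S,x_i)$ is represented by a loop $v\in U_i$ that avoids $V_e$. Such a $v$ commutes with $\ell_e$, so $\varphi(v)\in U_i'$ fixes $\gamma_e$. Apply Lemma 2.1(a) with $y_i$ as the only marked point and the rest of $Y$ as punctures. It shows that $\varphi(v)$ is a loop inside the disc bounded by $\gamma_e$. So $p_i'\varphi(v)=1$. But $p'_i\varphi$ is onto, and it factors through $p_i$ by (S2) and (B2). This is a contradiction. Hence $\epsilon(e)$ is a puncture of $S'$.

Now suppose $\epsilon(e)=\epsilon(e^*)$ for another puncture $e^*$ of $S$. Push $x_2$ around $e^*$ in a punctured disc disjoint from $V_e$ and from the other marked points. This braid commutes with $\ell_e$. It is conjugate to $\ell_{e^*}^{\pm1}$ by a braid taking $x_1$ to $x_2$. So its image is a nonzero power of the twist about a curve enclosing just $y_2$ and $\epsilon(e)$.

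By (R4), this curve is disjoint from $\gamma_e$. The two punctured discs around $\epsilon(e)$ are therefore nested. This is impossible, since one meets $Y$ in $\{y_1\}$ and the other in $\{y_2\}$.

**Step 5: $\psi$ is injective on $H_1(\,\cdot\,;\mathbb F_2)$.**

For $w\in\ker p_1\cap\ker p_2$, the first two strands form a loop in $S\times S$ that avoids the diagonal and bounds a singular disc. Let $\lambda(w)$ be the mod 2 intersection number of this disc with the diagonal. It is well defined because $\pi_2S=0$. The map $\lambda$ is a homomorphism, invariant under conjugation by pure braids, and $\lambda(\ell_{x_2})=1$.

For $u\in U_1$ and $v\in U_2$, the square $u\times v$ is such a disc for the commutator $[u,v]$. So $\lambda([u,v])$ is the mod 2 intersection number $u\cdot v$ in $S$.

Define $\lambda'$ in the same way. By Step 3 and (B2), $\lambda'\varphi=\lambda$ on $U_1\cap U_2$. This subgroup contains $[u,v]$, so
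$$\varphi(u)\cdot\varphi(v)=u\cdot v\qquad(u\in U_1,\ v\in U_2).$$
If $\psi_*[u]=0$, it follows that $u$ is zero in the mod 2 homology of the closed surface underlying $S$. Thus $\ker\psi_*$ lies in the span of the classes $[\ell_e]$.

In both $F$ and $F'$, the only relation among the puncture classes is that their sum is zero. Applying $\psi_*$ to this relation gives $\sum_e k_e[\ell'_{\epsilon(e)}]=0$. Since $\epsilon$ is injective and $k_{x_2}$ is odd, $\epsilon$ is bijective and every $k_e$ is odd. So $\psi_*$ is injective on the span of the $[\ell_e]$, and hence injective.

**Step 6: conclusion.**

Let $r,r'$ be the ranks of $U_1,U_1'$. Then $r'\geq 2$, and $r\le r'$ by Step 5. The nontrivial normal subgroup $\psi(U_1)$ has finite index $k$ in $U'_1$ by (B4). Schreier's formula gives
$$1+k(r'-1)\le r\le r'.$$
So $k=1$ and $r=r'$. Finitely generated free groups are Hopfian, so $\psi$ is an isomorphism.

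An isomorphism between fundamental groups of punctured surfaces of negative Euler characteristic that sends peripheral elements to peripheral elements is induced by a homeomorphism. This is Nielsen's theorem; see [He, Theorem 13.1], which includes the non-orientable case. So $\psi$ is induced by a homeomorphism $h\colon(F,x_1)\to(F',y_1)$. By Step 3, $h$ extends to a homeomorphism $(S,X)\to(S',Y)$.

The endomorphism $\theta=\varphi h_*^{-1}$ of $\Gamma$ is the identity on $U_1'$. For pure $g$ and $u\in U'_1$ we have
$$gug^{-1}=\theta(gug^{-1})=\theta(g)\,u\,\theta(g)^{-1}.$$
By Lemma 2.2, $\theta(g)=g$. For arbitrary $g\in\Gamma$ the braid $gug^{-1}$ is pure, so the same equation now holds for all $g$. Hence $\theta$ is the identity. ∎

Propositions 3.1 and 4.1 prove case 1 of Theorem A.

## 5. Arbitrary surfaces with at least five strands

Let $B_n$ be the braid group of the disc, with standard generators $\sigma_i$ and full twist $\Delta^2$. A homomorphism to $B_k$ is *irreducible* if its image preserves no nonempty multicurve. We use the following result of De Pool, Huxford, Minahan and Schillewaert.

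**Theorem** ([DHMS, Theorem B]). *Let $n\ge5$ and $k\ge3$. If $\rho\colon B_n\to B_k$ is irreducible with non-cyclic image, then $k=n$ and $\rho$ agrees with an automorphism modulo the centre.*

Automorphisms of $B_n$ are induced by homeomorphisms [DG]. So, after a homeomorphism of the target disc, $\rho(\sigma_i)=\sigma_i\Delta^{2l}$ with $l$ independent of $i$.

**Proposition 5.1.** *In case 2 of Theorem A, $\varphi$ respects strands.*

*Proof.* Choose a disc $D\subset S$ containing $X$, with the points on a diameter. It gives a homomorphism $B_n\to G=B_n(S)$. Put $s_i=\varphi(\sigma_i)$ and $L=\langle s_1,\dots,s_{n-1}\rangle$. The $s_i$ are conjugate. They are nontrivial by (B3), since $\Gamma$ is not abelian.

Let $W\le U_1$ consist of the loops that avoid the standard subdisc containing $x_2,\dots,x_n$. Then $W$ commutes with $\sigma_2,\dots,\sigma_{n-1}$. The group $U_1$ is generated by $W$ and loops in $D$. Hence $\Gamma=\langle L,\varphi(W)\rangle$.

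**Step 1: the $s_i$ are local.** Join two indices $i,j\in\{1,\dots,n-1\}$ when $|i-j|\ge2$. This graph is connected because $n\ge5$.

If the $s_i$ were global, they would all have the same invariant $\Lambda$ by Lemma 2.3. It would be preserved by $L$ and $\varphi(W)$, contradicting that lemma.

Suppose $\gamma\in R(s_i)$ is large, and let $|i-j|\ge2$. Some element of $B_n$ exchanges $\sigma_i$ and $\sigma_j$ by conjugation; this is the symmetry exploited in [KM]. Its image preserves the multicurve $R(s_i)\cup R(s_j)$, so it fixes $\gamma$ by Lemma 2.1(c). Hence $\gamma\in R(s_j)$. By connectivity, $\gamma$ lies in every $R(s_j)$. It is then fixed by $L$ and $\varphi(W)$, contradicting Lemma 2.2.

**Step 2: $L$ is supported in a disjoint union of discs.**

For disjoint $\pi_1$-injective subsurfaces $V$ of $S'$, discs included, the product of their braid groups embeds in the braid group of $S'$. To see this, forget the strands outside $V$ and lift the others to the cover with fundamental group $\pi_1V$.

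Let $\zeta=\varphi(\Delta^2)$, which is central in $L$. Collapse the discs bounded by the outermost small curves of $R(\zeta)$, and denote the induced braids by bars. We must show that $\bar L=1$.

Let $V$ range over the components of the complement of the large curves of $R(\zeta)$. By (R4) and Step 1, each $\bar s_i$ is supported in discs that miss those curves. So $\bar L$ lies in the product of the braid groups of the $V$. The component $\zeta_V$ of $\bar\zeta$ has zero class in $H_1(V)$, since this holds for each $\bar s_i$.

By (R2), the mapping class of $\zeta_V$ is periodic or pseudo-Anosov. If it were pseudo-Anosov, every curve of $R(s_i)$ in $V$ would lie in a collapsed disc, by (R3). Then each $\bar s_i$, and hence $\bar\zeta$, would be trivial on $V$. So it is periodic.

If $\chi(V)<0$, then $\zeta_V=1$ by (B1). Otherwise $V$ is an open annulus or Möbius band. The kernel of the map from its braid group to its marked mapping class group is generated by a full rotation of $V$. Nontrivial elements of this kernel are nonzero in $H_1(V)$. So a power of $\zeta_V$ is trivial, and again $\zeta_V=1$.

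Thus $\bar\zeta=1$. Now
$$\Delta^2=(\sigma_1\sigma_2\cdots\sigma_{n-1})^n=(\sigma_1^2\sigma_2\cdots\sigma_{n-1})^{n-1}.$$
By torsion-freeness both roots have trivial image in $\bar L$. So $\bar s_1=1$, and $\bar L=1$.

**Step 3: the action in each disc.** Choose a family $\mathcal E$ of disjoint discs supporting $L$, each with at least two marked points, that minimises $\sum_{E\in\mathcal E}(|E\cap Y|-1)$.

In each $E\in\mathcal E$, choose a maximal $L$-invariant multicurve, not including $\partial E$, and collapse its outermost discs. This gives an irreducible homomorphism $\rho_E\colon B_n\to B_{k_E}$. It is nontrivial by minimality. By the quoted theorem, one of the following holds.

* (i) All $\rho_E(\sigma_i)$ equal a single nontrivial irreducible braid.
* (ii) $k_E=n$ and $\rho_E(\sigma_i)=\sigma_i\Delta^{2l}$ with $l\ne0$.
* (iii) $k_E=n$ and $\rho_E(\sigma_i)=\sigma_i$.

By (R2), the curves of $R(s_i)$ lie in the discs of $\mathcal E$ and do not cross the collapsed curves.

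In cases (i) and (ii) we have $\partial E\in R(s_i)$ for every $i$. Otherwise, since $s_i$ is local, $\rho_E(\sigma_i)$ would be supported in disjoint discs, none containing all $k_E$ points. This is impossible for a nontrivial irreducible braid. It is also impossible in (ii), where every two strands of $\rho_E(\sigma_i)^2$ have nonzero linking number.

In case (iii), $E$ contains $n$ clusters $E_1,\dots,E_n$, each a collapsed disc or a single marked point. The group $L$ permutes them in the standard way, so they have equal size. Within $E$, the braid $s_i^2$ is a twist about a curve $\gamma_{E,i}$ enclosing $E_i\cup E_{i+1}$, composed with braids inside the clusters. So $\gamma_{E,i}\in R(s_i)$, and all other curves of $R(s_i)$ in $E$ enclose fewer marked points.

**Step 4: proof of (S1).** Let $\mathcal M_i$ be the set of curves in $R(s_i)$ that enclose the greatest number of marked points. (Maximal curves also play a central role in [DHMS].) By Step 3,
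$$\mathcal M_i=\mathcal C\cup\{\gamma_{E,i}:E\in\mathcal E_0\}.$$
Here $\mathcal C$ consists of boundaries of discs of types (i) and (ii), and $\mathcal E_0$ consists of discs of type (iii). Neither set depends on $i$.

The multicurve $\mathcal C=\mathcal M_2\cap\mathcal M_3$ is preserved by $L$ and $\varphi(W)$. It is empty by Lemma 2.2, so $\mathcal E_0\ne\emptyset$.

Let $Y_i$ be the set of marked points in the clusters $E_i$ with $E\in\mathcal E_0$. These sets are disjoint and nonempty, and $B_n$ permutes them in the standard way. The points enclosed by $\mathcal M_i$ are exactly $Y_i\cup Y_{i+1}$.

The group $W$ preserves $\mathcal M_{n-2}$ and $\mathcal M_{n-1}$, hence $Y_n$. So does every braid in $D$ that fixes $x_n$. Therefore $U_1,\dots,U_{n-1}$ preserve $Y_n$, and by (B2) so does $\ker p_n$.

We can also carry $D$ around any loop in $\pi_1(S,x_n)$, so that it returns by the identity or by the reflection in its diameter. The resulting pure braid conjugates each $\sigma_i$ to $\sigma_i^{\pm1}$, so it preserves $Y_n$. Hence all of $P_n(S)$ preserves $Y_n$.

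It follows that $gY_i=Y_{g(i)}$ for all $g\in G$. Since $G$ acts on $Y$ as the full symmetric group, the $Y_i$ are singletons covering $Y$. This is (S1).

**Step 5: proof of (S2).** Since $s_1$ is local, $p_1'\varphi$ kills every conjugate of $\sigma_1^2$. By (B2), the normal subgroups $p'_1\varphi(U_i)$ of $\pi_1S'$ commute pairwise. By (B4), at most one is nontrivial. Those with $i\ge2$ are conjugate to each other, and there are at least two of them. So they are all trivial, and (S2) follows by conjugation. ∎

Propositions 5.1 and 4.1 prove case 2 of Theorem A.

## 6. Proof of Corollary B

Suppose first that $n=1$, so $m\ge2$. The homology class and the sign of the permutation give a surjection $B_m(S)\to H_1(S)\oplus\mathbb Z/2$. This group is not a quotient of $H_1(S)$. So $B_1(S)$ does not surject onto $B_m(S)$.

If $n\ge2$ and $\chi(S)<0$, apply case 1 of Theorem A. The torus is covered by [BGG, Theorem 1.1(a)].

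It remains to treat the Klein bottle $K$. The centre of $\pi_1K=\langle a,b\mid bab^{-1}=a^{-1}\rangle$ is $\langle b^2\rangle$. Let
$$\nu_k\colon B_k(K)\to H_1(K)/\text{torsion}=\mathbb Z$$
be the homology class. Half twists have finite order in the abelianisation, as in Step 2 of Section 3. So $\nu_k$ is the maximal torsion-free abelian quotient, and any surjection $\varphi\colon B_n(K)\to B_m(K)$ satisfies $\nu_m\varphi=\pm\nu_n$.

The circle action on $K$ gives a central braid $\omega\in B_n(K)$ all of whose strands represent $b^2$. Thus $\nu_n(\omega)=2n$.

Recording strands and their permutation gives a surjection $B_m(K)\to\pi_1K\wr\mathrm{Sym}(m)$. The image of $\varphi(\omega)$ is central in this wreath product, so it has the form $(b^{2j},\dots,b^{2j})$. Hence $2n=\pm2jm$, and $m$ divides $n$.

In particular $n>m$ and $(n,m)\ne(4,3)$. These pairs are excluded by [BGG, Theorem 1.1(b)], as recalled in the introduction. ∎
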